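\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Height and shape of Loewner hulls driven by L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Loewner evolution driven by Brownian motion plus a symmetric $\alpha$-stable process grows a forest of branching trees. Oikonomou, Rushkin, Gruzberg and Kadanoff used an approximate Fokker-Planck equation to predict how the height of its tip depends on time. Here we find the long-time behavior of the whole hull, as well as of the tip, with proofs and sharp constants, for all $0<\alpha<2$ and any Brownian component. For $\alpha>1$ the rescaled hull converges to the region under the graph of $2\pi$ times the local time of the stable process. For $\alpha=1$ its height is asymptotic to $(2/c)\ln^2t$, where $c$ is the strength of the jumps. For $\alpha<1$ the height does not saturate: it is asymptotic to $(\theta^{-1}\ln t)^{1/(2-\alpha)}$, with $\theta$ given by a one-dimensional Schr\"odinger problem. The height of the tip has a Mittag-Leffler limit law for $\alpha>1$, an exponential one for $\alpha=1$, and a limit law with tail $\exp[-(\theta+o(1))y^{2-\alpha}]$ for $\alpha<1$. The last two results correct the earlier predictions. We also obtain an exact formula for the mean height of the tip at all times.
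\end{abstract}

\tableofcontents

\section{Introduction}

The Loewner equation turns a real function of time into a growing subset of the upper half plane $\HH$. Brownian driving gives Schramm-Loewner evolution (SLE) \cite{Schramm,Lawler}, which is scale invariant. Rushkin, Oikonomou, Kadanoff and Gruzberg \cite{ROKG} added the jumps of a stable process. The resulting L\'evy-SLE branches and is not scale invariant, so its appearance at large scales is a separate question from its local structure.

The local structure has been studied rigorously by Guan and Winkel \cite{GW}, Chen and Rohde \cite{CR}, and Peltola and Schreuder \cite{PS}. The large scales were studied by Oikonomou, Rushkin, Gruzberg and Kadanoff \cite{ORGK}, who used an uncontrolled approximation and simulations to describe the tip. The best rigorous results at large scales that we know of are those of Ref.~\cite{CR}, for purely stable driving. They show that the height of the hull is $o(\sqrt t)$ in probability, and that a point of the backward flow rises indefinitely with probability one exactly when $\alpha\ge1$. Isotropic rescalings of the hull therefore have trivial limits, unlike in the radial geometry \cite{JS}. For purely Brownian driving the law of the tip is analyzed in Ref.~\cite{BMY}.

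In this paper we find the height of the hull to leading order, and the limiting behavior of the tip, in all three phases. The main step is an exact solution of the backward equation for the mean height. For $\alpha\ge1$ it lets us compare the hull, uniformly in space, with the occupation density of the driving function.

Section \ref{sec:model} defines the model and states the results. The exact solution is derived in Section \ref{sec:exact}, and the comparison is made in Section \ref{sec:scales}. Section \ref{sec:long} treats the three phases, and Section \ref{sec:concl} concludes. Three technical arguments are placed in the Appendices.

\section{The model, earlier predictions and new results}
\label{sec:model}

Let $g_t:\HH\setminus K_t\to\HH$ solve
\[
\partial_tg_t(z)=\frac{2}{g_t(z)-\xi_t},\qquad g_0(z)=z,\qquad \xi_t=\sqrt\kappa B_t+S_t .
\]
Here $B$ is a standard Brownian motion and $S$ is an independent symmetric stable process, so that
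\[
\E e^{iq\xi_t}=e^{-t\Psi(q)},\qquad \Psi(q)=\tfrac12\kappa q^2+c|q|^\alpha .
\]
The parameters $\kappa\ge0$, $c>0$ and $0<\alpha<2$ are fixed, and constants $C$ may depend on them. The height of the hull and the tip are
\[
H_t=\max_{\zeta\in K_t}\im\zeta,\qquad \gamma(t)=\lim_{\epsilon\downarrow0}g_t^{-1}(\xi_t+i\epsilon).
\]
For each fixed $t$ the map $g_t^{-1}$ almost surely extends continuously to $\overline\HH$, so the limit exists. This follows from the two main theorems of Ref.~\cite{PS}, which for our driving functions cover $\kappa\ne8$ and $\kappa\neq4$ respectively.

The main prediction of Ref.~\cite{ORGK} is that $\re\gamma(t)$ is of order $t^{1/\alpha}$, while $\im\gamma(t)$ is of order $t^{1-1/\alpha}$, $\ln t$ or $1$ for $\alpha>1$, $\alpha=1$ or $\alpha<1$.

For $\alpha>1$, let $\ell_t(x)$ be the jointly continuous local time (occupation density) of $S$ \cite{Boylan}, and put $A=2\pi/(\alpha c^{1/\alpha}\sin\frac\pi\alpha)$. For $\alpha<1$ put
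\begin{equation}\label{Lambda}
\Lambda_\alpha=\inf_{0\ne \omega\in H^1(\R)}\frac{\int(\omega'^2+\omega^2)\,dk}{\int|k|^{-\alpha}\omega^2\,dk},
\qquad \theta=\frac{c\Lambda_\alpha}{2(2-\alpha)} .
\end{equation}
We show in Appendix \ref{app:eigen} that
\begin{equation}\label{Lbounds}
\frac1{\Gamma(1-\alpha)}<\Lambda_\alpha\le\frac{2^{1-\alpha}}{\Gamma(1-\alpha)} .
\end{equation}

\begin{theorem}[The hull]\label{thm:hull}
As $t\to\infty$:
\begin{itemize}
\item[(a)] For $\alpha>1$, the image of $K_t\cup\R$ under $x+iy\mapsto t^{-1/\alpha}x+it^{1/\alpha-1}y$ converges in law, in the Hausdorff distance, to
\[
\{x+iy:\ 0\le y\le2\pi\ell_1(x)\}.
\]
In particular, $H_t/t^{1-1/\alpha}$ converges in law to $2\pi\max_x\ell_1(x)$.
\item[(b)] For $\alpha=1$, $H_t/\ln^2t\to2/c$ almost surely.
\item[(c)] For $\alpha<1$, $H_t/(\ln t)^{1/(2-\alpha)}\to\theta^{-1/(2-\alpha)}$ almost surely.
\end{itemize}
\end{theorem}

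Parts (a) and (b) rest on a pathwise description of the top of the forest. For $\alpha\ge1$ define the vertical scale
\begin{equation}\label{Y}
Y=Y(t)=2\int_0^1\frac{dq}{t^{-1}+\Psi(q)}=
\begin{cases}(A+o(1))\,t^{1-1/\alpha},&\alpha>1,\\ (2/c)\ln t+O(1),&\alpha=1.\end{cases}
\end{equation}
Put $b=Y\ln^3t$, which is much smaller than $t^{1/\alpha}$. The local height of the hull and the smoothed occupation density of $\xi$ are
\begin{align*}
H_t(x)&=\max\{\im\zeta:\ \zeta\in K_t\cup\R,\ |\re\zeta-x|\le b\},\\
N_t(x)&=\int_0^t\frac{2\,ds}{1+(x-\xi_s)^2}.
\end{align*}

\begin{theorem}[The profile]\label{thm:profile}
Let $\alpha\ge1$. For large $t$, with probability at least $1-Ct^{-3}$,
\[
\sup_{x\in\R}|H_t(x)-N_t(x)|\le\mathcal E(t):=
\begin{cases}Y^{\alpha/2}\ln^3t,&\alpha>1,\\ (\ln t)^{3/2}\ln\ln t,&\alpha=1.\end{cases}
\]
\end{theorem}

\begin{theorem}[The tip]\label{thm:tip}
The following limits hold in law, together with convergence of all moments of the second coordinate.
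\begin{itemize}
\item[(a)] For $\alpha>1$, $\big(t^{-1/\alpha}\re\gamma(t),\,t^{1/\alpha-1}\im\gamma(t)\big)\to(S_1,2\pi\ell_1(0))$. The second coordinate has the Mittag-Leffler law, with moments $n!A^n/\Gamma(1+n-n/\alpha)$.
\item[(b)] For $\alpha=1$, $\big(\re\gamma(t)/t,\,\im\gamma(t)/\ln t\big)$ converges to a pair consisting of $S_1$ and an independent exponential variable of mean $2/c$.
\item[(c)] For $\alpha<1$, $\big(t^{-1/\alpha}\re\gamma(t),\,\im\gamma(t)\big)\to(S_1,y_\infty)$. The coordinates of the limit are independent, and $\ln\Prob(y_\infty>h)\sim-\theta h^{2-\alpha}$ as $h\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}[The mean]\label{thm:mean}
For every $\lambda>0$,
\begin{equation}\label{mean}
\int_0^\infty\!\lambda e^{-\lambda t}\,\E\im\gamma(t)\,dt=m_\lambda:=
\int_0^\infty\Big[1-\exp\Big(-\int_0^q\frac{2k\,dk}{\lambda+\Psi(k)}\Big)\Big]\frac{dq}{q^2}.
\end{equation}
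For $\alpha<1$ we have $\E y_\infty=m_0<\infty$. If also $\kappa=0$, this is
\begin{equation}\label{sat}
\E y_\infty=\Big(\frac{2}{c(2-\alpha)}\Big)^{1/(2-\alpha)}\Gamma\Big(\frac{1-\alpha}{2-\alpha}\Big).
\end{equation}
\end{theorem}

Theorem \ref{thm:tip} confirms the scales of Ref.~\cite{ORGK} for the tip, and their scaling function for its height when $\alpha>1$. Several other predictions made there must be changed.
\begin{itemize}
\item For $\alpha=1$ the density in their Section 5.2 vanishes linearly at small $y/\ln t$. The true limit is exponential.
\item For $\alpha<1$ the tail in their Section 5.3 has $1/\Gamma(1-\alpha)$ in place of $\Lambda_\alpha$. By \eqref{Lbounds} this is strictly too small.
\item Their mean saturated height differs from \eqref{sat}. As $\alpha\to0$ it tends to $4/\sqrt{\pi c}$, while \eqref{sat} tends to $\sqrt{\pi/c}$. The law of $y_\infty$ also depends on the Brownian forcing, since $m_0$ is strictly decreasing in $\kappa$.
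\item For $\alpha\le1$ the height of the tip does not give the height of the hull, which is larger by a power of $\ln t$.
\end{itemize}

\section{Derivation of the exact solution}
\label{sec:exact}

As in Refs.~\cite{ORGK,CR}, we use the backward flow
\[
\partial_sf_s(w)=-\frac2{f_s(w)-\xi_s},\qquad f_0(w)=w .
\]
For fixed $t$, the reversed driving function $\xi_{(t-s)-}-\xi_t$ has the law of $\xi$. Hence
\begin{equation}\label{reverse}
\big(g_t^{-1}(\cdot+\xi_t)-\xi_t,\ N_t(\cdot+\xi_t),\ -\xi_t\big)\overset{d}{=}(f_t,\ N_t,\ \xi_t).
\end{equation}
The process $z_s=x_s+iy_s=f_s(w)-\xi_s$ is Markov, with generator
\[
\mathcal L=-\Psi(-i\partial_x)-\frac{2x}{|z|^2}\partial_x+\frac{2y}{|z|^2}\partial_y .
\]
We write $\Prob_w$ for its law. The height $y_s$ is continuous and increasing, $dy_s=\re(2i/z_s)\,ds$, and $y_s^2\le y_0^2+4s$. By \eqref{reverse}, $\gamma(t)$ has the law of $z_t$ under $\Prob_0$, that is, in the limit $w=i\epsilon\to0$.

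The generator preserves holomorphic functions, on which the drift acts as $-(2/z)\partial_z$. This is what makes an exact solution possible. The same fact underlies the computation of the expected map for whole-plane L\'evy-Loewner evolution in Ref.~\cite{DNNZ}. For $\lambda>0$ put
\[
W(q)=\exp\Big(-\int_0^q\frac{2k\,dk}{\lambda+\Psi(k)}\Big),
\]
\[
U(z)=\int_0^\infty\frac{2e^{iqz}W(q)}{\lambda+\Psi(q)}\,dq=-\int_0^\infty e^{iqz}\frac{W'(q)}q\,dq,\qquad u=\re U .
\]
Integration by parts gives $U(0)=m_\lambda$. Thus $U$ is continuous on $\overline\HH$ and $|U|\le m_\lambda$.

\begin{lemma}\label{lem:mart}
For $w\in\HH$, the process $e^{-\lambda s}u(z_s)+\int_0^se^{-\lambda r}dy_r$ is a $\Prob_w$-martingale.
\end{lemma}

\begin{proof}
Let $I(z)=\int_0^\infty e^{iqz}W(q)\,dq$. The first expression for $U$ gives $(\lambda+\Psi(-i\partial_x))U=2I$. The second gives
\[
U'(z)=-i\int_0^\infty e^{iqz}W'(q)\,dq=i-zI(z).
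\]
Therefore $(\lambda-\mathcal L)U=2I+(2/z)(i-zI)=2i/z$. All derivatives of $U$ are bounded on $\{\im z\ge\im w\}$. We take real parts and apply It\^o's formula.
\end{proof}

Let $T_\lambda$ be an independent exponential time of rate $\lambda$. The lemma shows that $\E_w(y_{T_\lambda}-y_0)=u(w)$, so $0\le u\le m_\lambda$. Letting $w=i\epsilon\to0$ proves \eqref{mean}. As a check, for $\xi\equiv0$ the formula gives $m_\lambda=\sqrt{\pi/\lambda}$, which corresponds to the slit $\gamma(t)=2i\sqrt t$.

Under $\Prob_0$ put $y_\infty=\lim y_t$. Monotone convergence gives $\E y_\infty=m_0$. This is finite for $\alpha<1$, because $1-W(q)\le Cq^{2-\alpha}$. For $\kappa=0$ we obtain \eqref{sat} from
\[
\int_0^\infty(1-e^{-aq^\beta})\frac{dq}{q^2}=a^{1/\beta}\Gamma(1-1/\beta),\qquad \beta=2-\alpha,\quad a=\frac2{c\beta}.
\]
This proves Theorem \ref{thm:mean}.

We will use Kac's moment argument \cite{DK}. A continuous increasing additive functional $P$ satisfies $P_T^n=n\int_0^T(P_T-P_s)^{n-1}dP_s$. By the Markov property and induction, if $\E P_{T_\lambda}\le m$ from every starting point, then $\E P_{T_\lambda}^n\le n!\,m^n$. The reverse inequality holds if $\E P_{T_\lambda}\ge m$ on a set that carries $dP$ and contains the starting point. In particular,
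\begin{equation}\label{kac}
\E_w(y_{T_\lambda}-y_0)^n\le n!\,m_\lambda^n .
\end{equation}
Take $\lambda=1/t$, sum the exponential series, and use $\Prob(T_\lambda>t)=1/e$. For $0<\eta<1$ this gives
\begin{equation}\label{exptail}
\Prob_w(y_t-y_0>h)\le\frac e\eta\exp\Big(-\frac{(1-\eta)h}{m_{1/t}}\Big).
\end{equation}

These statements pass to $w=0$ by bounded convergence. By \eqref{kac} and the Cauchy-Schwarz inequality, $\Prob_0(y_{T_\lambda}>0)\ge1/2$ for every $\lambda$. Letting $\lambda\to\infty$ and using Blumenthal's zero-one law, we see that $y_s>0$ for all $s>0$, almost surely. So the trajectory from $0$ is an ordinary trajectory in $\HH$ at positive times. It is right-continuous at $s=0$, because $\re f_s(0)$ stays in the convex hull of the range of $\xi$ on $[0,s]$. Lemma \ref{lem:mart} therefore holds for $w=0$ as well.

\section{Geometric description, distance scales}
\label{sec:scales}

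\subsection{From the flow to the hull}

Write $F=g_t^{-1}$. The quantity $\im z-\im g_t(z)$ is the mean height at which a Brownian motion from $z$ leaves $\HH\setminus K_t$ \cite{Lawler}. Consequently
\begin{equation}\label{sup}
\im F(w)\ge\im w,\qquad \sup_{w\in\HH}\,(\im F(w)-\im w)=H_t ,
\end{equation}
where the supremum is approached at the highest point of the hull. The Poisson representation and the expansion $F(w)=w-2t/w+\dots$ give
\[
F(w)-w=\frac1\pi\int\frac{\rho(a)\,da}{a-w},\qquad0\le\rho\le H_t,\qquad\int\rho\,da=2\pi t .
\]
Hence $\int(\im F(a+i)-1)\,da=2\pi t$. Splitting the integral at $|a-\re w|=t$ also gives
\begin{equation}\label{disp}
|F(w)-w|\le2+H_t\ln(1+2t/\im w).
\end{equation}
The same statements apply to $f_s$. The height of $f_s$, defined by \eqref{sup}, increases with $s$. So \eqref{disp} holds for all $f_s$ with $s\le t$, with the height of $f_t$ on the right.

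By composition of maps and \eqref{sup}, $H_t$ is at least the height generated by the increments of $\xi$ on any subinterval of $[0,t]$. Disjoint intervals are independent, so
\begin{equation}\label{blocks}
\Prob(H_t<h)\le\Prob(H_T<h)^{\lfloor t/T\rfloor}.
\end{equation}
Independent trials of this kind go back to Erd\H os and Taylor \cite{ET}.

Two more facts will be used. First, for every $\zeta\in K_t$ there is an $a\in\R$ with
\begin{equation}\label{ray}
\re F(a+i)=\re\zeta,\qquad\im F(a+i)\ge\im\zeta .
\end{equation}
Indeed, $\im g_t$ runs from $0$ to $\infty$ on the vertical ray above the highest hull point with real part $\re\zeta$. Second, by Harnack's inequality, $\ln\im F(a+i)$ and $\ln N_t(a)$ are $1$-Lipschitz in $a$.

\begin{lemma}\label{lem:union}
For $0<\eta<1$ and $(1-\eta)h\ge2$,
\[
\Prob(H_t>h)\le\frac{\pi t}\eta\,\sup_x\Prob_{x+2i}\big(y_t>(1-\eta)h\big).
\]
\end{lemma}

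\begin{proof}
If the height of $f_t$ exceeds $h$, then by \eqref{ray} and Harnack's inequality $\im f_t(a+i)>(1-\eta)h$ on an interval of length $2\eta$. Thus
\[
2\eta\,\Prob(H_t>h)\le\int\Prob_{a+i}\big(y_t>(1-\eta)h\big)\,da .
\]
Apply the strong Markov property when $y$ reaches $2$, and use
\[
\int\Prob_{a+i}(y_t\ge2)\,da\le\E\int(\im f_t(a+i)-1)\,da=2\pi t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:geom}
Suppose that $b\ge4(H_t+1)$ and that $|F(a+i)-a-i|\le b/2$ for all real $a$. Then for all $x$,
\[
\im F(x+i)-3\le H_t(x)\le\sup_{|a-x|\le2b}\im F(a+i).
\]
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{ray}. For the lower bound put $z=F(x+i)$, $m=H_t(x)$ and $d=b/2$. We may assume $\im z>m$. The rectangle $|\re(\zeta-z)|<d$, $m<\im\zeta<m+d$ contains $z$ and avoids $K_t$. On its top side, $\im g_t\ge m+d-H_t\ge d/2$. By the maximum principle, inside the rectangle
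\[
\im g_t(\zeta)\ge\frac{d}{2\sinh(\pi/2)}\,\cos\frac{\pi\re(\zeta-z)}{2d}\,\sinh\frac{\pi(\im\zeta-m)}{2d}.
\]
At $\zeta=z$ this gives $1\ge\pi(\im z-m)/(4\sinh(\pi/2))\ge(\im z-m)/3$.
\end{proof}

\subsection{Comparison with the occupation density}

In this subsection $\alpha\ge1$, $t$ is large and $\lambda=1/t$. Put $D(R)=R^{\alpha-1}$ for $\alpha>1$ and $D(R)=\ln R$ for $\alpha=1$. The counterpart of $u$ without the drift is
\[
v(z)=\re\int_0^\infty\frac{2e^{iqz}}{\lambda+\Psi(q)}\,dq,\qquad\im z\ge1 .
\]
It satisfies $(\lambda+\Psi(-i\partial_x))v=\re(2i/z)$. Hence
\[
e^{-\lambda s}v(a+i-\xi_s)+\int_0^se^{-\lambda r}dN_r(a)
\]
is a martingale, and $v\ge0$. The range $q>1$ contributes at most $\int_1^\infty(-W')\,dq\le1$ to $|U|$, and at most $C$ to $|v|$. Therefore
\begin{equation}\label{uv}
0\le u\le m_{1/t}\le Y+1,\qquad0\le v\le Y+C .
\end{equation}

\begin{lemma}\label{lem:compare}
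Let $R\ge Y$, $a\in\R$, $w\in\HH\cup\{0\}$ and $n\ge1$ be given, with $n$ an integer. The $\Prob_w$-probability that both
\[
\sup_{s\le t}|f_s(w)-a-i|<R\quad\text{and}\quad|y_t-y_0-N_t(a)|>Cn\sqrt{YD(R)}
\]
is at most $2^{-n}$.
\end{lemma}

\begin{proof}
For $q\le1$ we have $1-W(q)\le q\int_0^q2\,dk/(\lambda+\Psi(k))\le qY$. If $z\in\overline\HH$, $\im z'=1$ and $|z-z'|\le R$, it follows that $|W(q)e^{iqz}-e^{iqz'}|\le3\min(1,qR)$. Thus
\[
|u(z)-v(z')|\le C+\frac6c\int_0^1\min(1,qR)\,q^{-\alpha}dq\le CD(R).
\]
Take $z=z_s$ and $z'=a+i-\xi_s$. Their difference $f_s(w)-a-i$ is continuous in $s$, and we may assume that its modulus is initially less than $R$. Let $\sigma$ be the minimum of $t$ and the first time this modulus equals $R$. Now apply Lemma \ref{lem:energy} of Appendix \ref{app:energy} to $y_s-y_0$ and $N_s(a)$, with $K=2Y$ and $\delta=CD(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
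We work with the backward flow. By Lemma \ref{lem:union}, \eqref{exptail} and \eqref{uv}, the height of $f_t$ is at most $CY\ln t$ outside an event of probability $Ct^{-3}$. Then \eqref{disp} gives
\[
|f_s(a+i)-a-i|\le CY\ln^2t\le b/2\qquad(a\in\R,\ s\le t).
\]
Apply Lemma \ref{lem:compare} with $R=4b$ and $n=\lceil20\ln t\rceil$ to all pairs $a,a'\in t^{-1}\mathbb Z\cap[-3t^4,3t^4]$ with $|a-a'|\le3b$. There are $O(t^{10})$ pairs. Outside a further event of probability $Ct^{-3}$, all of them satisfy
\begin{equation}\label{grid}
|\im f_t(a+i)-N_t(a')|\le C\sqrt{YD(4b)}\,\ln t=o(\mathcal E(t)).
\end{equation}
Both terms on the left are at most $3t$. By Harnack's inequality, moving $a$ or $a'$ by $1/t$ changes them by $O(1)$.

Next, $\sup_{s\le t}|\xi_s|\le t^4$ outside an event of probability $Ct^{1-4\alpha}\le Ct^{-3}$. In that case, for $|a|\ge2t^4$, the flow moves $a+i$ by $O(t^{-3})$ and $N_t(a)\le1$. So the left side of \eqref{grid} is $o(\mathcal E(t))$ uniformly over all real $a,a'$ with $|a-a'|\le2b$.

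These uniform statements are translation invariant, so by \eqref{reverse} they hold for $F$ with the same probability. Lemma \ref{lem:geom} completes the proof.
\end{proof}

\subsection{Location of the tip}

We use $O_P$ and $o_P$ for bounds in probability. Under $\Prob_0$, the path $f_s(0)$ is bounded on $[0,1]$ and $f_1(0)\in\HH$. Apply \eqref{disp} to the flow started at time $1$, whose height $H'$ at time $t$ has the law of $H_{t-1}$. We obtain
\[
\sup_{s\le t}|f_s(0)|=O_P\big((1+H')\ln t\big).
\]
We always have $H'\le2\sqrt t$. For $\alpha\ge1$ we have $H'=O_P(Y\ln t)$, so we can use Lemma \ref{lem:compare} with $w=a=0$ and $R=b$. Since $D(b)=o(Y)$, we conclude that
\begin{equation}\label{tiploc}
x_t=-\xi_t+o_P(t^{1/\alpha})\quad(0<\alpha<2),\qquad y_t=N_t(0)+o_P(Y)\quad(\alpha\ge1).
\end{equation}
By \eqref{kac}, all moments of $y_t/m_{1/t}$ are bounded. The convergence of moments in Theorem \ref{thm:tip} will therefore follow from convergence in law.

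\section{Solving for the long-time behavior}
\label{sec:long}

\subsection{Results for $\alpha>1$}

For each $t$, realize the rescaled driving function $s\mapsto t^{-1/\alpha}\xi_{st}$ as $\xi^{(t)}=S+\sqrt\kappa\,t^{1/2-1/\alpha}B$. This converges to $S$ uniformly on $[0,1]$. With $\epsilon=t^{-1/\alpha}$ put
\[
n^{(t)}_s(x)=\frac{N_{st}(t^{1/\alpha}x)}{t^{1-1/\alpha}}=\int_0^s\frac{2\epsilon\,dr}{\epsilon^2+(x-\xi^{(t)}_r)^2}.
\]
For fixed $s\le1$, the measures $n^{(t)}_s(x)\,dx$ converge weakly to $2\pi\ell_s(x)\,dx$.

For $\im z=\im z'=1$ we have
\[
|v(z)-v(z')|\le\frac2c\int_0^\infty\min(2,q|z-z'|)\,q^{-\alpha}dq=C|z-z'|^{\alpha-1}.
\]
Lemma \ref{lem:energy}, applied to $N(a)$ and $N(a')$, then gives
\[
\|n^{(t)}_s(x)-n^{(t)}_s(x')\|_{L^p}\le C_p|x-x'|^{(\alpha-1)/2}
\]
for every $p<\infty$, uniformly in large $t$. By Kolmogorov's criterion the functions $n_s^{(t)}$ are equicontinuous in probability on compact sets. They tend to zero uniformly at any fixed distance from the range of $S$. So weak convergence improves to
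\begin{equation}\label{unif}
\sup_x|n^{(t)}_s(x)-2\pi\ell_s(x)|\to0\quad\text{in probability}.
\end{equation}

Fix an integer $M$ and apply Theorem \ref{thm:profile} at the times $jt/M$, $1\le j\le M$. We have $\mathcal E(t)=o(Y)$ and $b=o(t^{1/\alpha})$. By \eqref{unif}, the rescaled local heights at these times converge uniformly, in probability, to $2\pi\ell_{j/M}$.

The case $j=M$ shows that the rescaled hull lies within distance $o_P(1)$ of the region in Theorem \ref{thm:hull}(a). Conversely, $K_{jt/M}\subset K_t$. So every point on the graphs of $2\pi\ell_{j/M}$, $0\le j\le M$, is within distance $o_P(1)$ of the rescaled set $K_t\cup\R$, uniformly. Since $\ell$ is uniformly continuous on $[0,1]\times\R$, these graphs become dense in the region as $M\to\infty$. This proves Theorem \ref{thm:hull}(a).

The limit in Theorem \ref{thm:tip}(a) follows from \eqref{tiploc}, \eqref{unif} and the symmetry of $S$. The variable $2\pi\ell_{T_\lambda}(0)$ is exponential with mean $2\int_0^\infty dq/(\lambda+cq^\alpha)=A\lambda^{1/\alpha-1}$. By scaling it has the law of $T_\lambda^{1-1/\alpha}\,2\pi\ell_1(0)$, which gives the stated moments.

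\subsection{Results for $\alpha=1$}

We begin with the tip. The argument is that of Darling and Kac \cite{DK}, with a truncation. Take $\lambda=1/t$ and restrict the integral defining $N(0)$ to times when $|\xi_s|\le Y$. For $|x|>Y$,
\[
\frac2{1+x^2}\le\frac2Y\cdot\frac{2Y}{Y^2+x^2}.
\]
So when $\xi$ starts from $x\in[-Y,Y]$, the restricted functional has mean at time $T_\lambda$ at least
\[
v(i-x)-\frac2Y\,v(iY-x)\ge Y-C\ln Y .
\]
Here we used \eqref{uv} and $|e^{iq(i-x)}-1|\le\min(2,2qY)$. Kac's argument now gives
\[
n!\,(Y-C\ln Y)^n\le\E N_{T_\lambda}(0)^n\le n!\,(Y+C)^n .
\]
Thus $N_{T_\lambda}(0)/Y$ converges in law to a standard exponential variable.

The process $N$ is increasing and $Y$ is slowly varying. Comparing $t$ with exponential times of rates $M/t$ and $1/(Mt)$, and letting $M\to\infty$, we get the same limit for $N_t(0)/Y$. By \eqref{tiploc} it also holds for $y_t/Y$.

To prove independence, put $s=t/\ln t$. The ordered variables $y_s/Y(t)\le y_t/Y(t)$ have the same limit law, so their difference tends to zero in probability. Also $x_t=-(\xi_t-\xi_s)+o_P(t)$, and this increment is independent of $y_s$. This proves Theorem \ref{thm:tip}(b).

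We turn to the hull. Take $h=(1+\epsilon)(2/c)\ln^2t$. Lemma \ref{lem:union}, \eqref{exptail} and \eqref{uv} give
\[
\Prob(H_t>h)\le t^{1-(1-\eta)^2(1+\epsilon)+o(1)} .
\]
For small $\eta$ this is summable along $t=2^n$. Since $H_t$ increases, $\limsup H_t/\ln^2t\le2/c$ almost surely.

For the lower bound we show that for every $\epsilon>0$,
\begin{equation}\label{thick}
\Prob\Big(\sup_xN_t(x)\ge\Big(\frac2c-\epsilon\Big)\ln^2t\Big)\to1 .
\end{equation}
A linear change of time reduces this to $c=1$. Appendix \ref{app:sticky} reduces it further to $\kappa=0$.

We then use Daviaud's theorem \cite[Theorem 1.1]{Daviaud}: if $\mu$ is the occupation measure of the standard Cauchy process stopped on leaving $(-1,1)$, then almost surely
\[
\lim_{r\to0}\ \sup_x\frac{\mu((x-r,x+r))}{r\ln^2r}=\frac2\pi .
\]
Rescale space and time by $t/\ln t$, and put $R=\ln t$. With probability tending to one, the process leaves the rescaled interval before time $t$. It then spends time at least $(2/\pi-o(1))R\ln^2t$ in some interval of length $2R$. Averaging $N_t$ over the $\sqrt R$-neighborhood of that interval gives
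\[
\sup_xN_t(x)\ge\frac{4\arctan\sqrt R}{2R+2\sqrt R}\Big(\frac2\pi-o(1)\Big)R\ln^2t=(2-o(1))\ln^2t .
\]

By Theorem \ref{thm:profile}, \eqref{thick} also holds for $H_t=\sup_xH_t(x)$. Now use \eqref{blocks} with $T=t/\ln^2t$. For large $t$ it gives
\[
\Prob\big(H_t<(2/c-2\epsilon)\ln^2t\big)\le2^{-\lfloor\ln^2t\rfloor}.
\]
This is summable over integers $t$, and Theorem \ref{thm:hull}(b) follows.

\subsection{Results for $\alpha<1$}

Here $y_t$ increases to $y_\infty<\infty$. The convergence and independence in Theorem \ref{thm:tip}(c) follow from \eqref{tiploc} as above, with $s=t/\ln t$. It remains to study large heights.

Put $\beta=2-\alpha$, $\Lambda=\Lambda_\alpha$ and $V(r)=1/(1+r^2)$, and let $\tau_h$ be the time at which $y$ reaches $h$. Write $|\partial|^\alpha$ for the Fourier multiplier $|k|^\alpha$. Appendix \ref{app:eigen} constructs smooth functions $\varphi,\chi>0$ with
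\begin{equation}\label{eig}
|\partial|^\alpha\varphi=\Lambda V\varphi,\qquad|\partial|^\alpha\chi=V,
\end{equation}
\begin{equation}\label{decay}
|\varphi^{(j)}|+|\chi^{(j)}|\le C(1+|r|)^{\alpha-1-j}\quad(j\le2),\qquad\varphi\ge C^{-1}(1+|r|)^{\alpha-1}.
\end{equation}
For $\Phi=e^{\vartheta y^\beta}\psi(r)$ with $r=x/y$, direct differentiation gives
\begin{equation}\label{LPhi}
\mathcal L\Phi=e^{\vartheta y^\beta}y^{-\alpha}\Big[2\beta\vartheta V\psi-c|\partial|^\alpha\psi+y^{-\beta}\Big(\frac\kappa2\psi''-4rV\psi'\Big)\Big].
\end{equation}
For both choices of $\psi$ below, \eqref{decay} shows that the last term in the bracket is $O(y^{-\beta})V\psi$. Note that $2\beta\theta=c\Lambda$.

\medskip\noindent\emph{Upper bounds.}
Let $0<\vartheta<\theta$, and choose $\Lambda'$ with $2\beta\vartheta/c<\Lambda'<\Lambda$. Put $\psi=1+\Lambda'\chi+M\varphi$, where $M$ is so large that $M(\Lambda-\Lambda')\varphi\ge\Lambda'^2\chi$. Then $1\le\psi\le C$ and
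\[
|\partial|^\alpha\psi=\Lambda'V+M\Lambda V\varphi\ge\Lambda'V\psi .
\]
By \eqref{LPhi}, $\mathcal L\Phi\le0$ above some height. Apply optional stopping between that height and $h$. For every fixed $y_*$ we obtain
\begin{equation}\label{upper}
\Prob_w(\tau_h<\infty)\le C_{\vartheta,y_*}e^{-\vartheta h^\beta}\qquad(\im w\le y_*).
\end{equation}
This is the upper bound for the tail of $y_\infty$. With Lemma \ref{lem:union} it gives $\Prob(H_t>h)\le Ct\,e^{-\vartheta(1-\eta)^\beta h^\beta}$. The Borel-Cantelli lemma along $t=2^n$ yields $\limsup H_t^\beta/\ln t\le1/\theta$ almost surely.

\medskip\noindent\emph{Lower bounds.}
For the hull we need a large height to be reached in a time that is not too long. Fix $0<\epsilon<\theta$, and take $\psi=\varphi$ and $\vartheta=\theta+\epsilon$. By \eqref{LPhi} there is a $y_*$ such that $\mathcal L\Phi\ge0$ for $y\ge y_*$. Start from $w$ with $\im w=y_*$, and put
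\[
G_s=e^{(\theta-\epsilon)y_s^\beta},\qquad r_s=x_s/y_s .
\]
The process $\Phi(z_{s\wedge\tau_h})$ is a bounded submartingale. So for every $s$,
\begin{equation}\label{sub}
\Phi(w)\le Ce^{(\theta+\epsilon)h^\beta}\Prob_w(\tau_h\le s)+e^{2\epsilon h^\beta}\E_w[G_s\varphi(r_s)].
\end{equation}
By \eqref{upper}, $\E_wG_s\le C$ for all $s$. Since $y\,dy=2V(r)\,ds$, the same estimate gives
\[
\E_w\int_0^\infty G_sV(r_s)\,ds=\frac12\E_w\int_{y_*}^{y_\infty}e^{(\theta-\epsilon)y^\beta}y\,dy\le C .
\]
Hence for every $T$ there is a deterministic $s\le T$ with $\E_w[G_sV(r_s)]\le C/T$. We have $\varphi\le CV^p$ with $p=(1-\alpha)/2$. H\"older's inequality then gives $\E_w[G_s\varphi(r_s)]\le CT^{-p}$.

Choose $T=T(h)=\exp(3\epsilon h^\beta/p)$. The last term of \eqref{sub} tends to zero as $h\to\infty$. For large $h$ we conclude that
\begin{equation}\label{lower}
\Prob_w\big(\tau_h\le T(h)\big)\ge c_w\,e^{-(\theta+\epsilon)h^\beta},\qquad c_w>0 .
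\end{equation}

The trajectory from $0$ reaches $y_*$ with positive probability. Indeed, $z_1\in\HH$, and with positive probability $\xi$ stays within distance $1$ of $\xi_1$ for any prescribed time. On that event $|x_s|\le|x_1|+2$, so $d\ln y/ds=2/|z|^2$ is bounded below until $y=y_*$. The strong Markov property, Fatou's lemma and \eqref{lower} now give the lower bound for the tail of $y_\infty$. This completes Theorem \ref{thm:tip}(c).

Finally, \eqref{sup} and \eqref{lower} with $w=iy_*$ show that $\Prob(H_{T(h)}\ge h-y_*)\ge c_we^{-(\theta+\epsilon)h^\beta}$. Define $h$ by $(\theta+2\epsilon+3\epsilon/p)h^\beta=\ln t$. By \eqref{blocks}, for large $t$,
\[
\Prob(H_t<h-y_*)\le\exp\big(-\tfrac12c_we^{\epsilon h^\beta}\big).
\]
Since $e^{\epsilon h^\beta}$ is a positive power of $t$, this is summable over integers $t$. Letting $\epsilon\to0$ gives $\liminf H_t^\beta/\ln t\ge1/\theta$ almost surely. Theorem \ref{thm:hull}(c) is proved.

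\section{Conclusions}
\label{sec:concl}

The transition at $\alpha=1$ found in Refs.~\cite{ROKG,ORGK} affects the hull and the tip differently. For $\alpha>1$ both heights are of order $t^{1-1/\alpha}$, and the limiting shape is random and given by a local time. For $\alpha=1$ the tip is at height of order $\ln t$, but the tallest trees, which grow where the driving function has spent the most time, reach $(2/c)\ln^2t$. For $\alpha<1$ the law of the tip height settles down while the hull keeps rising. The Brownian forcing affects none of the constants in Theorem \ref{thm:hull}.

For $\alpha\le1$ we have obtained $H_t$ only to leading order. Its fluctuations, and the prefactor in the tail of $y_\infty$, remain open.

\appendix
\section{Appendices}

\subsection{Increasing processes with close potentials}
\label{app:energy}

The following lemma combines the classical energy and John-Nirenberg inequalities \cite{DM}. We include the proof.

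\begin{lemma}\label{lem:energy}
Let $P$ and $Q$ be continuous, increasing, adapted, square integrable processes starting at $0$. Let $p$ and $q$ be right-continuous with values in $[0,K]$. Suppose that
\[
e^{-\lambda s}p_s+\int_0^se^{-\lambda r}dP_r\qquad\text{and}\qquad e^{-\lambda s}q_s+\int_0^se^{-\lambda r}dQ_r
\]
are martingales. If $\sigma\le1/\lambda$ is a stopping time and $|p_s-q_s|\le\delta$ for $s\le\sigma$, then
\[
\Prob\big(|P_\sigma-Q_\sigma|>100\,n\sqrt{\delta K}\big)\le2^{-n},\qquad n=1,2,\dots
\]
\end{lemma}

\begin{proof}
Put $I_s=\int_0^{s\wedge\sigma}e^{-\lambda r}(dP_r-dQ_r)$. For a stopping time $\tau\le\sigma$, optional stopping gives
\[
|\E[I_\sigma-I_\tau\mid\mathcal F_\tau]|\le2\delta,\qquad\E\Big[\int_\tau^\sigma|dI|\ \Big|\ \mathcal F_\tau\Big]\le2K .
\]
In the identity $(I_\sigma-I_\tau)^2=2\int_\tau^\sigma(I_\sigma-I_s)\,dI_s$ we may replace the integrand by its optional projection when taking conditional expectations. Thus
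\[
\E[(I_\sigma-I_\tau)^2\mid\mathcal F_\tau]\le d^2,\qquad d=\sqrt{8\delta K}.
\]
It follows that $\E[|I_{\tau'}-I_\tau|\mid\mathcal F_\tau]\le2d$ for stopping times $\tau\le\tau'\le\sigma$. So, given $\mathcal F_\tau$, the probability that $I$ later moves by $4d$ is at most $1/2$. Iteration gives $\Prob(\sup|I|>4dn)\le2^{-n}$. Finally, integration by parts gives $|P_\sigma-Q_\sigma|=|\int_0^\sigma e^{\lambda s}dI_s|\le2e\sup|I|$.
\end{proof}

\subsection{The eigenvalue problem for $\alpha<1$}
\label{app:eigen}

A similar eigenvalue governs the thick points of transient stable processes \cite{DPRZ}. The operator $\mathcal G=|\partial|^{-\alpha}$ is convolution with a positive multiple of $|r|^{\alpha-1}$. The function
\[
\chi(r)=\mathcal GV(r)=\int_0^\infty k^{-\alpha}e^{-k}\cos kr\,dk=\Gamma(1-\alpha)\re(1-ir)^{\alpha-1}
\]
satisfies \eqref{eig} and \eqref{decay}, and $\chi\le\Gamma(1-\alpha)$.

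The operator $\mathcal B=V^{1/2}|\partial|^{-\alpha/2}$ is compact on $L^2(\R)$. Indeed, the frequencies $|k|\le M$ contribute a Hilbert-Schmidt operator, because $\alpha<1$, and the rest has norm at most $M^{-\alpha/2}$. The Fourier transform turns multiplication by $V$ into $(1-\partial_k^2)^{-1}$. Hence
\[
\|\mathcal B\|^2=\big\||k|^{-\alpha/2}(1-\partial_k^2)^{-1/2}\big\|^2=1/\Lambda ,
\]
with $\Lambda$ as in \eqref{Lambda}. The kernel of $\mathcal B\mathcal B^*=V^{1/2}\mathcal GV^{1/2}$ is strictly positive. By the Perron-Frobenius theorem its top eigenvalue is simple, with a positive and even eigenfunction $V^{1/2}\varphi$. Then $V\varphi\in L^1\cap L^2$ and
\begin{equation}\label{fixed}
\varphi=\Lambda\mathcal G(V\varphi).
\end{equation}
This gives the lower bound in \eqref{decay}.

The Fourier transform $\omega$ of $V\varphi$ is bounded and satisfies
\[
-\omega''+\omega=\Lambda|k|^{-\alpha}\omega .
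\]
At infinity, a bounded solution and all its derivatives are $O(e^{-k/2})$. Near $0$, $\omega''$ is integrable, so $\omega'$ is bounded. Differentiating the equation then gives
\[
|\partial_k^m(k^{-\alpha}\omega)|\le C_mk^{-\alpha-m}e^{-k/2}\qquad(k>0,\ m\ge0).
\]
Therefore $\varphi(r)=(\Lambda/\pi)\int_0^\infty k^{-\alpha}\omega(k)\cos kr\,dk$ is smooth with bounded derivatives, and \eqref{eig} holds pointwise. For $|r|\ge1$, split the integral for $\varphi^{(j)}$ smoothly at $k\sim1/|r|$, and integrate the high-frequency part by parts three times. Each part is $O(|r|^{\alpha-1-j})$, which proves \eqref{decay}.

Evaluating \eqref{fixed} at a maximum point $r_0$ of $\varphi$ gives $1<\Lambda\chi(r_0)\le\Lambda\Gamma(1-\alpha)$. This is the lower bound in \eqref{Lbounds}. The trial function $e^{-|k|}$ in \eqref{Lambda} gives the upper bound.

\subsection{Removing the Brownian part for $\alpha=1$}
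\label{app:sticky}

Let $c=1$ and $\kappa>0$. We deduce \eqref{thick} from the case $\kappa=0$. The idea is to realize both driving functions as boundary traces of planar processes that stay close to each other. We use the coupling of sticky and reflected Brownian motion studied by Warren \cite{Warren}.

There is a weak solution $(X,B)$, with $X\ge0$ and $B$ a new standard Brownian motion, of
\[
X_r=\int_0^r1_{\{X>0\}}dB+J_r,\qquad J_r=\frac1\kappa\int_0^r1_{\{X_s=0\}}ds ;
\]
see Refs.~\cite{Warren,EP}. Put $J'_r=-\min_{s\le r}B_s$ and $X'=B+J'$, and let $Z$ be an independent Brownian motion. By It\^o's formula,
\[
\exp\big(iqZ-|q|X+(|q|+\kappa q^2/2)J\big)\quad\text{and}\quad\exp\big(iqZ-|q|X'+|q|J'\big)
\]
are local martingales. So $Z\circ J^{-1}$ has the law of $\xi$, and $Z\circ(J')^{-1}$ is a standard Cauchy process. The functionals $N$ of these two processes, at the times $J_r$ and $J_r'$, are
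\[
Q_r(a)=\int_0^r\frac{2\,dJ}{1+(a-Z)^2},\qquad Q'_r(a)=\int_0^r\frac{2\,dJ'}{1+(a-Z)^2}.
\]

Write $\Delta=X'-X=M+J'$, where $M_r=\int_0^r1_{\{X=0\}}(dB-ds/\kappa)$. The process $\Delta$ is nondecreasing while $X>0$, and equals $X'$ when $X=0$. Hence $\Delta\ge0$. Also $J'$ grows only when $X'=0$, which forces $\Delta=0$. So $\Delta$ is the Skorokhod reflection of $M$, and $M$ is a Brownian motion with drift $-1/\kappa$ run on a slower clock. It follows that $\max_{r\le t^2}\Delta_r<\ln^2t$ with probability tending to one.

Take $\lambda=t^{-2}$ and $\nu=\sqrt{q^2+2\lambda}$. By It\^o's formula, $Q(a)$ and $Q'(a)$ satisfy the martingale hypothesis of Lemma \ref{lem:energy}, with the respective potentials
\[
2\int_0^\infty\frac{\cos(q(a-Z))\,e^{-q-\nu X}}{\nu+\kappa\nu^2/2}\,dq,\qquad
2\int_0^\infty\frac{\cos(q(a-Z))\,e^{-q-\nu X'}}{\nu}\,dq .
\]
Both lie in $[0,C\ln t]$. They differ by at most
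\[
2\int_0^\infty e^{-q}\Big(\frac\kappa2+\min(\nu^{-1},\Delta)\Big)dq\le C\ln(2+\Delta).
\]
Put $r=t^2/\ln^2t$, and stop at time $r$ or when $\Delta$ reaches $\ln^2t$, whichever is first. Lemma \ref{lem:energy} and a union bound show that, with probability tending to one,
\[
\max_{a\in t^{-1}\mathbb Z\cap[-t,t]}|Q_r(a)-Q'_r(a)|\le C(\ln t)^{3/2}(\ln\ln t)^{1/2}.
\]

Finally, $\E J_r=\E X_r\le\E X'_r\le\sqrt r$, and $J'_r/\sqrt r$ has the law of $|B_1|$. With probability tending to one we therefore have $J_r\le t$ and $J'_r\ge t/\ln^2t$, and the Cauchy process stays in $[-t,t]$ up to time $t/\ln^2t$. Its functional $N$ at that time attains its maximum in $[-t,t]$. By the case $\kappa=0$ of \eqref{thick} and Harnack's inequality, $Q'_r(a)\ge(2-\epsilon/2)\ln^2t$ at some grid point $a$. At the same point, the functional of $\xi$ satisfies $N_t(a)\ge Q_r(a)\ge(2-\epsilon)\ln^2t$. This proves \eqref{thick} for $\kappa>0$.

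\end{document}
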